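\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Quotients of factorials from a short interval modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime. We prove that whenever $0<L+1<L+N<p$,
$$
\#\{n!/m! \bmod p;\ L+1\le n,m\le L+N\}\gg \min\{N^{8/7},\,p\}.
$$
For $N<p^{7/8-\varepsilon}$ this improves the known bounds by a power of $N$. We also show that for $N=p^{o(1)}$ there are $N^{2-o(1)}$ distinct quotients, where the exponent $2$ is best possible. The main tool is an estimate, uniform in the degree, for the number of points of a plane curve in a box modulo $p$.
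\end{abstract}

\section{Introduction}

Throughout, $p$ denotes a large prime, and $L,N$ are integers such that $0<L+1<L+N<p$. We study the sets
$$
\cA(L,N)=\{n!\bmod p;\ L+1\le n\le L+N\},\qquad
\cS(L,N)=\frac{\cA(L,N)}{\cA(L,N)}.
$$
The identity $n=n!/(n-1)!$ gives $|\cS(L,N)|\ge N$. If factorials behave like random residues, then the true order of magnitude is $\min\{N^2,p\}$.

Klurman and Munsch~\cite{KM} improved the resulting bound $|\cA(L,N)|\ge N^{1/2}$ by a constant factor. Garaev and Hern\'andez~\cite{GH} obtained
$$
|\cS(L,N)|\gg_\varepsilon N\log(p/N)\quad\text{for}\quad p^{1/2+\varepsilon}<N<0.1p.
$$
The strongest bounds known to us are due to Grebennikov, Sagdeev, Semchankau and Vasilevskii~\cite{GSSV}. They proved that $|\cS(L,N)|\sim p$ when $N/(p^{7/8}\log p)\to\infty$, and that
\begin{equation}
\label{eq:GSSV}
|\cS(L,N)|\gg \frac{N^{4/3}}{p^{1/6}(\log p)^{O(1)}}
\quad\text{for}\quad p^{1/2}\log^2p\ll N\ll p^{7/8}\log p.
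\end{equation}
Both~\cite{GH} and~\cite{GSSV} rely on exponential sums over curves, and give nothing new for $N<p^{1/2}$. Among related results, Hu~\cite{Hu} has shown that the complete sequence satisfies $|\cA(0,p-1)|\gg p^{8/15}$, and Garaev and Pardo~\cite{GP} have estimated the product set of $\cA(0,N)$.

Our main result gives a fixed power saving, with no condition on the length or the position of the interval.

\begin{theorem}
\label{thm:main}
For all $L$ and $N$ we have, with an absolute implied constant,
$$
|\cS(L,N)|\gg\min\{N^{8/7},\,p\}.
$$
\end{theorem}

For $N\le p^{7/8}$ this exceeds~\eqref{eq:GSSV} by a factor of at least $(p^{7/8}/N)^{4/21}$, and it implies that
$$
|\cA(L,N)|\gg N^{4/7}.
$$
For $N\ge p^{7/8}$ it has the correct order of magnitude. For shorter intervals a different argument gives larger exponents.

\begin{theorem}
\label{thm:short}
Fix an integer $\nu\ge2$. Suppose that $N<p^{1/(\nu^2-1)}$, or that $L=0$ and $N<p^{1/\nu}$. Then, as $N\to\infty$,
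$$
|\cS(L,N)|\ge N^{\theta_\nu-o(1)},\qquad
\theta_\nu=\frac{\nu(2\nu-1)}{\nu^2+\nu-1}>2-\frac3\nu.
$$
In particular, if $N\to\infty$ and $N=p^{o(1)}$, then $|\cS(L,N)|=N^{2-o(1)}$ uniformly in $L$.
\end{theorem}

For example, the exponent $\theta_2=6/5$ is admissible for $N<p^{1/3}$, and for $N<p^{1/2}$ if $L=0$.

As in~\cite{GH} and~\cite{GSSV}, we prove Theorem~\ref{thm:main} by counting coincidences between values of the polynomials $(X+1)\cdots(X+j)$. In place of exponential sums we use the following estimate. Here and below, $\F$ is the algebraic closure of $\F_p$.

\begin{theorem}
\label{thm:curve}
Let $f\in\F[X,Y]$ be irreducible of degree $d$, where $2\le d\le p^{1/8}$. If each of $I_1,I_2\subset\F_p$ consists of $N$ consecutive residues, then
$$
\#\{(a,b)\in I_1\times I_2;\ f(a,b)=0\}\ll d^{4/3}N^{2/3}+\frac{N^2}{p},
$$
with an absolute implied constant.
\end{theorem}

This is an analogue of Jarn\'ik's theorem on lattice points on convex curves, and an additive counterpart of the bound of Corvaja and Zannier~\cite{CZ} for multiplicative subgroups. Earlier estimates for curves in small boxes can be found in~\cite{CCGHSZ,MS}.

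The proof follows the polynomial method behind the Szemer\'edi--Trotter theorem in positive characteristic, due to Lewko~\cite{Lew} (see also Miao and Xie~\cite{MX}). In that method the auxiliary polynomial has an extra variable, which specifies a curve through the given point, and B\'ezout's theorem is applied to the polynomial and a derivative of it. We impose the multiplicity conditions at the points, as in Stepanov's method and in interpolation arguments for list decoding. An incidence theorem for curves has been given by Le Quang-Ham~\cite{LQH}, and we claim no novelty for bounded $d$. What matters here is the dependence on $d$, and especially that the term $N^2/p$ is free of it. To achieve this we have to work with auxiliary polynomials of degree larger than $p$.

\section{Lemmas}

We use standard facts on function fields, for which see~\cite{St}. Let $f\in\F[X,Y]$ be irreducible of degree $d$, $2\le d<p$, and assume that the monomial $Y^d$ occurs in $f$. Let $C\subset\F^2$ be the curve $f=0$. Its translates $C+w$, $w\in\F^2$, are pairwise distinct. Indeed, if $C+w=C$ with $w\ne0$, then $C$ contains $p>d$ collinear points, which is impossible.

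Let $R=\F[x,y]=\F[X,Y]/(f)$, let $K$ be the field of fractions of $R$, and put $\xi=(x,y)$. For a divisor $E$ of $K$, let $\cL(E)$ be its Riemann--Roch space. If $E$ is effective, then $\dim\cL(E)\le\deg E+1$, and a nonzero element of $\cL(E)$ has at most $\deg E$ zeros, counted with multiplicity. Let $H$ be the divisor of poles of $x$. Our assumption on $f$ gives $\deg H=d$ and $x,y\in\cL(H)$.

Define a derivation $\partial$ of $K$ over $\F$ by $\partial x=f_Y(x,y)$ and $\partial y=-f_X(x,y)$. It is nonzero, so its kernel is $K^p$. Consequently, for effective $E$,
\begin{equation}
\label{eq:const}
\phi\in\cL(E),\quad \deg E<p,\quad \partial\phi=0\quad\Longrightarrow\quad\phi\in\F.
\end{equation}
Let $\bU=(U,V)$ be new variables. We extend $\partial$ to $K[U,V]$ by setting $\partial U=\partial x$ and $\partial V=\partial y$. Then $\partial$ annihilates $U-x$ and $V-y$, does not increase the total degree, and commutes with the partial derivatives in $U$ and $V$. Moreover,
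\begin{equation}
\label{eq:chain}
\partial\bigl(G(\xi+w)\bigr)=(\partial G)(\xi+w)\qquad (G\in K[U,V],\ w\in\F^2).
\end{equation}

For a nonzero polynomial $G$ over $K$ and a place $v$ of $K$, let $v(G)$ be the least valuation of a coefficient of $G$. The \emph{height} of $G$ is
$$
h(G)=-\sum_v v(G).
$$
By Gauss's lemma, $h(G_1G_2)=h(G_1)+h(G_2)$. If the coefficients of $G$ lie in $\cL(E)$, then $h(G)\le\deg E$. Multiplying $G$ by an element of $K^*$ changes neither $h(G)$ nor the property $G\mid\partial G$. If some coefficient of $G$ equals $1$, then all the coefficients lie in $\cL(E_G)$, where $E_G=-\sum_v v(G)\,v$ is an effective divisor of degree $h(G)$. In particular, heights are nonnegative.

We want to control the points $w$ with $G(\xi+w)=0$. The first lemma treats the case $G\nmid\partial G$.

\begin{lemma}
\label{lem:bezout}
Let $W\subset\F^2$ be a finite set of points with distinct first coordinates. If $G\in K[U,V]$ is irreducible and $G\nmid\partial G$, then
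$$
\#\{w\in W;\ G(\xi+w)=0\}\le\frac{3h(G)+d^2}{d}\,\deg G.
$$
\end{lemma}

\begin{proof}
We may assume that some coefficient of $G$ equals $1$, and that the set in question is not empty. Then $G$ involves $V$. Otherwise it would be proportional to $U-x-a$ for some $a\in\F$, and would divide $\partial G$.

Let $\omega$ be the differential for which $\dd\phi=(\partial\phi)\,\omega$ for all $\phi\in K$. The genus of $K$ is at most $(d-1)(d-2)/2$, so $\deg\operatorname{div}\omega\le d(d-3)$. Each coefficient of $(\partial G)\,\omega$ is a sum of differentials of the form $\dd\phi$, $\phi\,\dd x$, $\phi\,\dd y$ with $\phi\in\cL(E_G)$. Hence the coefficients of $\partial G$ lie in $\cL(2E_G+2H+\operatorname{div}\omega)$, and
$$
h(\partial G)\le2h(G)+d^2.
$$

The resultant $\Phi\in K[U]$ of $G$ and $\partial G$ with respect to $V$ is nonzero. It is homogeneous of degree at most $\deg G$ in the coefficients of each of the two polynomials. Therefore
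$$
h(\Phi)\le\bigl(h(G)+h(\partial G)\bigr)\deg G\le\bigl(3h(G)+d^2\bigr)\deg G.
$$
If $w=(a,b)$ and $G(\xi+w)=0$, then $(\partial G)(\xi+w)=0$ by~\eqref{eq:chain}, so $U-x-a$ divides $\Phi$. These factors are distinct for distinct $w\in W$, and each has height $d$. The lemma follows from the additivity of the height.
\end{proof}

In characteristic zero, a polynomial annihilated by $\partial$ would be a polynomial in $\bU-\xi$ with constant coefficients. The next lemma recovers this in characteristic $p$ when the height is small.

\begin{lemma}
\label{lem:const}
Let $t$ be a positive integer with $5d^3t\le p$, and let $E$ be an effective divisor with $\deg E\le dt$. Suppose that $F\in K[U,V]$ has coefficients in $\cL(E)$, has degree less than $p$ in each variable, and satisfies $\partial F=0$. Then $F=g(\bU-\xi)$ for some $g\in\F[U,V]$.
\end{lemma}

\begin{proof}
Put $b=4d^2t$, and write $F=g(\bU-\xi)$ with $g\in K[U,V]$. Since $\partial F=0$, every coefficient of $g$ is annihilated by $\partial$. If $\deg F\le b$, these coefficients lie in $\cL(E+bH)$, and
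$$
\deg(E+bH)\le dt+4d^3t<p.
$$
In this case the claim follows from~\eqref{eq:const}.

It remains to show that $\deg F\ge b$ is impossible. As the degree in each variable is less than $p$, one of the two partial derivatives lowers the total degree by exactly one. Partial derivatives preserve the hypotheses, so we may assume that $\deg F=b$. By the first paragraph, $g\in\F[U,V]$.

Choose a vector $u\in\F^2$ at which the leading form of $g$ does not vanish. Let $\nabla$ be the derivative in the direction $u$, and let $\ell$ be a nonzero linear form over $\F$ with $\ell(u)=0$. Since $b<p$, the polynomial $\nabla^jg$ has degree exactly $b-j$ in the direction $u$ for $0\le j\le b$. Thus the polynomials
$$
\ell^i\,\nabla^jg,\qquad 0\le i\le t,\quad 0\le j\le b,
$$
span an $\F$-space $\Pi$ of dimension $(t+1)(b+1)$.

For $q\in\Pi$, the coefficients of $q(\bU-\xi)$ lie in $\cL=\cL(E+tH)$. Consider the function $(c,c')\mapsto q(-c-c')$ on $C\times C$ as an element of $K\otimes_\F K$. It lies in $\cL\otimes K$, and by symmetry in $K\otimes\cL$. Hence it lies in $\cL\otimes\cL$. If it is zero, then $q$ vanishes on infinitely many distinct translates of $-C$, and so $q=0$. We have thus embedded $\Pi$ in $\cL\otimes\cL$, which gives
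$$
(t+1)(4d^2t+1)\le(\dim\cL)^2\le(2dt+1)^2.
$$
Expanding both sides, we reach a contradiction.
\end{proof}

We can now treat the case $G\mid\partial G$, for degrees up to $dp$.

\begin{lemma}
\label{lem:inv}
Let $t$ be a positive integer with $5d^3t\le p$. Suppose that a nonzero $G\in K[U,V]$ satisfies
$$
G\mid\partial G,\qquad h(G)\le dt,\qquad \deg G<dp.
$$
Then there are a nonzero $g\in\F[U,V]$ with $\deg g\le\deg G$ and an effective divisor $E$ of degree $h(G)$ such that
\begin{itemize}
\item[\rm(i)] the coefficients of $g(\bU-\xi)$ lie in $\cL(E)$;
\item[\rm(ii)] $g(w)=0$ for every $w\in\F^2$ with $G(\xi+w)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Normalize $G$ so that some monomial of maximal degree has coefficient $1$, and take $E=E_G$. By comparison of degrees, $\partial G=\lambda G$ with $\lambda\in K$. The chosen monomial does not occur in $\partial G$, so $\partial G=0$. Write
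$$
G=\sum_{r+s<d}U^{pr}V^{ps}\,G_{rs},
$$
where each $G_{rs}$ has degree less than $p$ in each variable. The derivation $\partial$ annihilates $U^p$ and $V^p$ and preserves these degree bounds. Hence $\partial G_{rs}=0$ for all $r,s$. The coefficients of $G_{rs}$ are among those of $G$, so Lemma~\ref{lem:const} gives $G_{rs}=g_{rs}(\bU-\xi)$ with $g_{rs}\in\F[U,V]$. For $w=(w_1,w_2)\in\F^2$ we obtain
$$
G(\xi+w)=\sum_{r+s<d}g_{rs}(w)\bigl((x+w_1)^r(y+w_2)^s\bigr)^p.
$$
No nonzero polynomial of degree less than $d$ vanishes on $C$. Therefore the functions $(x+w_1)^r(y+w_2)^s$, $r+s<d$, are linearly independent over $\F$. Since $\F$ is perfect, so are their $p$-th powers. Thus $G(\xi+w)=0$ forces $g_{rs}(w)=0$ for all $r,s$, and we may take for $g$ any nonzero $g_{rs}$.
\end{proof}

For Theorem~\ref{thm:short} we need a result of Bourgain, Garaev, Konyagin and Shparlinski~\cite{BGKS}.

\begin{lemma}
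\label{lem:BGKS}
Fix $\nu\ge2$, and let $N<p^{1/(\nu^2-1)}$ be sufficiently large. For any $s\in\F_p$ and $\lambda\in\F_p^*$, the congruence
$$
(x_1+s)\cdots(x_\nu+s)\equiv\lambda\pmod p,\qquad 1\le x_1,\ldots,x_\nu\le N,
$$
has at most $\exp(c(\nu)\log N/\log\log N)$ solutions.
\end{lemma}

\section{Proof of Theorem~\ref{thm:curve}}

Let $J$ be the number of points to be estimated, and put
$$
\mu=\min\Bigl\{\Bigl(\frac{N}{56d}\Bigr)^{1/3},\ \frac{dp}{8N}\Bigr\}.
$$
It suffices to prove that $J\ll dN/\mu+d^2\mu^2$. If $\mu<1$, this follows from the trivial bound $J\le dN$. So let $\mu\ge1$, and set
$$
m=\lfloor\mu\rfloor,\qquad t=m^2d,\qquad D=7mN.
$$
We have $56m^3d\le N$ and $8mN\le dp$, whence $448m^4\le p$. Together with $d^4\le p^{1/2}$, these inequalities give
\begin{equation}
\label{eq:param}
5d^3t\le p,\qquad D<dp,\qquad 4tD\le N^2/2.
\end{equation}

Let $Z$ be the set of nonsingular points of the curve $f=0$ in $I_1\times I_2$, and put
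$$
W=\{1,\ldots,N\}^2\subset\F_p^2,\qquad B=(I_1\times I_2)+W.
$$
From now on we use only the following properties of these sets:
\begin{equation}
\label{eq:sets}
|W|=N^2,\qquad |B|\le4N^2,\qquad Z+W\subset B.
\end{equation}
After a linear change of coordinates over the infinite field $\F$, we may therefore assume that $Y^d$ occurs in $f$ and that the points of $W$ have distinct first coordinates. We adopt the notation of Section~2.

The curve has at most $d^2$ singular points, so it is enough to derive a contradiction from the assumption
\begin{equation}
\label{eq:many}
|Z|>\frac{7dN}{m}+16dt.
\end{equation}

\medskip
\noindent\emph{The auxiliary polynomial.}
Let $R_n\subset R$ be the image of the polynomials of degree at most $n$. Then $R_n\subset\cL(nH)$, and
$$
\dim R_n=d(n+1)-\frac{d(d-1)}2\qquad(n\ge d).
$$
In particular, $\dim R_t\ge dt/2$ and $\dim R_{2t}\le3dt$. We look for a nonzero $Q\in R[U,V]$, of degree at most $D$ and with coefficients in $R_t$, such that
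\begin{equation}
\label{eq:conditions}
(\partial^iQ)(z)=0\ \text{ in } R\qquad(z\in B,\quad 0\le i<m^2).
\end{equation}
For $i<m^2$ the coefficients of $\partial^iQ$ lie in $R_{t+i(d-1)}\subset R_{2t}$. Hence~\eqref{eq:conditions} amounts to at most $12m^2N^2dt$ homogeneous linear equations over $\F$. The number of unknowns is
$$
\binom{D+2}{2}\dim R_t>\frac{49}{4}\,m^2N^2dt,
$$
so such a $Q$ exists. Its height is at most $dt$.

\medskip
\noindent\emph{Vanishing along the translates of the curve.}
Fix $w\in W$, and let $\phi=Q(\xi+w)\in R_{t+D}$. Take $c\in Z$ and $i<m^2$. By~\eqref{eq:chain}, the functions $\partial^i\phi$ and $(\partial^iQ)(c+w)$ have the same value at $c$. Since $c+w\in B$, this value is zero by~\eqref{eq:conditions}.

The point $c$ is nonsingular, so $\partial$ preserves the local ring at $c$ and sends a local parameter to a unit. Thus $\partial$ lowers by exactly one any order of vanishing at $c$ between $1$ and $p-1$. As $m^2<p$, it follows that $\phi$ vanishes at $c$ to order at least $m^2$. By~\eqref{eq:many} we have $m^2|Z|>d(t+D)$, and so $\phi=0$. We have shown that
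$$
Q(\xi+w)=0\qquad\text{for all } w\in W.
$$

\medskip
\noindent\emph{The factors of $Q$.}
Factor $Q$ into irreducible polynomials $G$ in $K[U,V]$. Their degrees add up to at most $D$, and their heights to at most $dt$. For every $w\in W$, some factor vanishes at $\xi+w$. By Lemma~\ref{lem:bezout} and the inequality $d\le t$, a factor with $G\nmid\partial G$ accounts for at most $4t\deg G$ points $w$. All such factors together account for at most $4tD\le N^2/2$ points. Let $W'$ be the set of the remaining points of $W$, so that $|W'|\ge N^2/2$.

By~\eqref{eq:param}, Lemma~\ref{lem:inv} applies to every factor with $G\mid\partial G$. We multiply the resulting polynomials and add the resulting divisors. This gives a nonzero $g\in\F[U,V]$ of degree at most $D$ which vanishes on $W'$, and an effective divisor $E$ of degree at most $dt$, such that
$$
g(z-\xi)\in\cL(E)\qquad\text{for all } z\in\F^2.
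$$

Finally, we count the pairs $(c,w)\in Z\times W'$ according to the value of $z=c+w\in B$. For every such pair, the function $g(z-\xi)$ vanishes at $c$. If this function is nonzero, then $z$ comes from at most $dt$ pairs. If it is zero, then $g$ vanishes on the irreducible curve $z-C$. The latter happens for at most $\deg g\le D$ points $z$, each of which comes from at most $|Z|$ pairs. Therefore
$$
\tfrac12N^2|Z|\le|W'||Z|\le4N^2dt+D|Z|.
$$
Since $D\le N^2/4$ by~\eqref{eq:param}, we get $|Z|\le16dt$. This contradicts~\eqref{eq:many} and proves the theorem.

\section{Proof of Theorem~\ref{thm:main}}

The set $\cS(L,N)$ is nonempty and increases with $N$, so we may assume that $N$ is large and $N\le p^{7/8}$. Put
$$
M=\lfloor N^{1/7}/2\rfloor,\qquad I=\{L+1,\ldots,L+N-2M\},
$$
and note that $2M\le p^{1/8}$. Let $P_j(X)=(X+1)\cdots(X+j)$. Then
\begin{equation}
\label{eq:incl}
P_j(n)=\frac{(n+j)!}{n!}\in\cS(L,N)\qquad(n\in I,\quad M<j\le2M).
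\end{equation}

We claim that for $M<j\le k\le2M$ the polynomial
$$
F_{jk}(X,Y)=P_j(X)-P_k(Y)
$$
has $O(1)$ distinct irreducible factors over $\F$, and that none of them is linear if $j\ne k$.

The total degree of $F_{jk}$ equals its degree in $Y$, and so the same holds for each of its factors. In particular, a linear factor may be written as $Y-\alpha X-\beta$. It gives the identity $P_j(X)=P_k(\alpha X+\beta)$. Hence $j=k$, and the map $X\mapsto\alpha X+\beta$ permutes the roots $-1,\ldots,-j$. This map multiplies the sum
$$
\sum_{1\le r<s\le j}(r-s)^2=\frac{j^2(j^2-1)}{12}\not\equiv0\pmod p
$$
by $\alpha^2$, so $\alpha=\pm1$. It also preserves the sum of the roots, so $\alpha$ determines $\beta$. Thus there are at most two linear factors.

Now let $f$ be an irreducible factor of degree $d\ge2$. For $1\le r\le j$, the polynomial $f(-r,Y)$ has degree $d$ and divides $P_k(Y)$. It therefore has $d$ distinct roots among $-1,\ldots,-k$. So $f$ has more than $dM$ zeros in a box of side $2M$. Since $M^2<p$, Theorem~\ref{thm:curve} gives
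$$
dM\ll d^{4/3}M^{2/3},
$$
that is, $d\gg M$. As $\deg F_{jk}\le2M$, the claim follows.

Let $J(j,k)$ be the number of pairs $(n,n')\in I\times I$ with $P_j(n)\equiv P_k(n')\pmod p$. A linear factor contributes at most $N$ such pairs. By Theorem~\ref{thm:curve}, any other irreducible factor contributes
$$
\ll M^{4/3}N^{2/3}+N^2/p\ll N^{6/7}.
$$
By the claim, $J(j,j)\ll N$, and $J(j,k)\ll N^{6/7}$ for $j\ne k$. Hence
$$
\sum_{M<j,k\le2M}J(j,k)\ll MN+M^2N^{6/7}\ll MN.
$$
From~\eqref{eq:incl} and the Cauchy--Schwarz inequality we conclude that
$$
|\cS(L,N)|\ge\frac{(M|I|)^2}{\sum_{j,k}J(j,k)}\gg MN\gg N^{8/7}.
$$

\section{Proof of Theorem~\ref{thm:short}}

Write $\cA=\cA(L,N)$ and $\cS=\cS(L,N)$, and assume that $N\ge4\nu$. Let $\Delta$ be the maximum, over $\lambda\in\F_p^*$, of the number of solutions of
$$
n_1\cdots n_\nu\equiv\lambda\pmod p,\qquad L+1\le n_1,\ldots,n_\nu\le L+N.
$$
We have $\Delta\le N^{o(1)}$. Under the first hypothesis of the theorem this is Lemma~\ref{lem:BGKS}. Under the second, the congruence is an equation in integers, and the divisor bound applies.

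For a nonempty set $T\subset\F_p^*$ we form a directed multigraph on the product set $T\cA$. For every $\tau\in T$ and $L+2\le n\le L+N$, we draw an edge with label $n$ from $\tau\,(n-1)!$ to $\tau\,n!$. For every $\tau\in T$ we also draw an unlabelled edge from $\tau\,(L+N)!$ to $\tau\,(L+1)!$. There are $e=N|T|$ edges, and at every vertex the indegree equals the outdegree. Let $\Gamma(T)$ be the number of directed walks consisting of $\nu$ labelled edges. We first show that
\begin{equation}
\label{eq:walks}
\Gamma(T)\gg_\nu\frac{(N|T|)^\nu}{|T\cA|^{\nu-1}}.
\end{equation}

Consider a random walk with $\nu$ edges. Its first edge is chosen uniformly, and each later edge is chosen uniformly among those leaving the current vertex. Since indegrees equal outdegrees, each of the $\nu$ edges is uniformly distributed. Call an edge \emph{bad} if it is unlabelled, or if its initial vertex has outdegree less than $\rho=e/(4\nu|T\cA|)$. The proportion of bad edges is at most
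$$
\frac1N+\frac1{4\nu}\le\frac1{2\nu}.
$$
So the walk avoids them with probability at least $1/2$. Any particular walk without bad edges has probability at most $e^{-1}\rho^{1-\nu}$. Hence $\Gamma(T)\ge e\rho^{\nu-1}/2$, which is~\eqref{eq:walks}.

A labelled edge is determined by its initial vertex and its label. The product of the labels along a walk is the ratio of its last vertex to its first. Taking $T=\cA^{-1}$, for which $T\cA=\cS$, we thus have $\Gamma(T)\le\Delta|\cS|^2$. By~\eqref{eq:walks},
\begin{equation}
\label{eq:large}
N^\nu|\cA|^\nu\ll_\nu\Delta|\cS|^{\nu+1}.
\end{equation}
For $T=\{1\}$, a walk is determined by its labels alone, and their product lies in $\cS$. So $\Gamma(T)\le\Delta|\cS|$, and
\begin{equation}
\label{eq:small}
N^\nu\ll_\nu\Delta|\cS||\cA|^{\nu-1}.
\end{equation}
We multiply the $(\nu-1)$-th power of~\eqref{eq:large} by the $\nu$-th power of~\eqref{eq:small}. The powers of $|\cA|$ cancel, leaving
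$$
N^{\nu(2\nu-1)}\ll_\nu\Delta^{2\nu-1}|\cS|^{\nu^2+\nu-1}.
$$
This is the required bound. If $N=p^{o(1)}$, it applies for every fixed $\nu$, and the last assertion of the theorem follows because $|\cS|\le N^2$.

\section{Remarks}

Our results confirm the expected size $\min\{N^2,p\}$ of $\cS(L,N)$ at the two ends of the range: up to a constant factor for $N\ge p^{7/8}$, and up to a factor $N^{o(1)}$ for $N=p^{o(1)}$. For $N=p^\alpha$ with fixed $0<\alpha<7/8$ we have not been able to prove it.

The exponent $8/7$ comes from the term $d^{4/3}N^{2/3}$ in Theorem~\ref{thm:curve}. The exponent $2/3$ there cannot be lowered by an argument that uses only the properties~\eqref{eq:sets}. Indeed, for $n^2<p$ the parabola $Y=X^2$ has $n$ points in the rectangle $W=[1,n]\times[1,n^2]$, while $|W|=n^3$ and $|W+W|\le4|W|$.

\begin{thebibliography}{99}

\bibitem{BGKS} J.~Bourgain, M.~Z.~Garaev, S.~V.~Konyagin and I.~E.~Shparlinski, \emph{On the hidden shifted power problem}, SIAM J. Comput. \textbf{41} (2012), 1524--1557.

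\bibitem{CCGHSZ} M.-C.~Chang, J.~Cilleruelo, M.~Z.~Garaev, J.~Hern\'andez, I.~E.~Shparlinski and A.~Zumalac\'arregui, \emph{Points on curves in small boxes and applications}, Michigan Math. J. \textbf{63} (2014), 503--534.

\bibitem{CZ} P.~Corvaja and U.~Zannier, \emph{Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields}, J. Eur. Math. Soc. \textbf{15} (2013), 1927--1942.

\bibitem{GH} M.~Z.~Garaev and J.~Hern\'andez, \emph{A note on $n!$ modulo $p$}, arXiv:1505.05912.

\bibitem{GP} M.~Z.~Garaev and J.~C.~Pardo, \emph{Additive congruences with factorials modulo a prime}, arXiv:2508.12127.

\bibitem{GSSV} A.~Grebennikov, A.~Sagdeev, A.~Semchankau and A.~Vasilevskii, \emph{On the sequence $n!\bmod p$}, Rev. Mat. Iberoam. \textbf{40} (2024), 637--648.

\bibitem{Hu} X.~Hu, \emph{Factorial residues modulo a prime: beyond the square-root bound}, arXiv:2608.01781.

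\bibitem{KM} O.~Klurman and M.~Munsch, \emph{Distribution of factorials modulo $p$}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 169--177.

\bibitem{LQH} Le Quang-Ham, \emph{A planar algebraic Zarankiewicz theorem over prime fields}, arXiv:2609.33327.

\bibitem{Lew} M.~Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{MS} L.~M\'erai and I.~E.~Shparlinski, \emph{Sparsity of curves and additive and multiplicative expansion of rational maps over finite fields}, arXiv:1803.02165.

\bibitem{MX} C.~Miao and R.~Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{St} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.

\end{thebibliography}

\end{document}
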